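# Stochastic theory of spontaneous log-periodic patterns at a critical point

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a birth-death clustering process that drives itself to a percolation critical point in finite time, and we prove that the approach is log-periodic. The rates are independent of time and invariant in form under continuous rescaling, so neither the critical time nor a scaling ratio is built in. For three species with power-law rates we find the complex critical exponents exactly. Other rates give undamped oscillations whose shape is independent of the initial state. We determine all shapes that occur and show that three species are needed. The results hold for single realizations with $N$ agents per species, until the mean cluster size is within a logarithmic factor of its critical value $N^{1/3}$.

## 1 Overview

Accelerating oscillations have been reported before ruptures, earthquakes and market crashes [1,2]. They are usually fitted by

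$$
G(t)=A+B\tau^{\alpha}+C\tau^{\beta}\cos(\omega\ln\tau+\psi),\qquad \tau=t_0-t. \tag{1}
$$

Canessa [3] obtained Eq. (1), with $\omega=2\pi\beta$, from a clustering model with cooperative births and linear deaths. That derivation assumes statistical equilibrium at each time and takes the rates to be powers of $t_0-t$. Its cosine comes from the alternating signs of chosen trial functions. The paper points to two missing results: a microscopic model in which $t_0$ is a critical point, and a theory of universal log-periodic precursors.

The best understood oscillating critical amplitudes come from a built-in discrete hierarchy [4]. The explosive birth process of Li, Gao, Yang and Sha [5] is of this kind: its rates form a geometric sequence, and the oscillation appears in an ensemble mean.

Several mechanisms without a hierarchy are also known. Ide and Sornette [6] found oscillatory singularities in a deterministic macroscopic model. Limit cycles in logarithmic time are a known source of discretely self-similar blow-up [7]. Urn processes can oscillate in the logarithm of their size [8], but no cluster size becomes critical there. Cascades tied to integer cluster or domain sizes have been found by simulation and scaling arguments [9]. Feedback from the giant cluster can make a percolation model oscillate [10], but this concerns the ordered phase and does not give log-periodic precursors.

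In this work we keep the birth-death structure of [3] and let the clusters themselves set the birth rates. We prove the following.

* The singularity is generated by the dynamics and is a percolation critical point. Its precursors are present in single realizations (Theorem 3).
* Power-law rates give log-periodic corrections with explicit, independently adjustable exponents and frequency (Theorem 1).
* Undamped universal oscillations occur robustly. Every smooth periodic amplitude compatible with a positive growth rate is realized with three species, while one or two species give only constants (Theorem 2).

To our knowledge, this is the first proof of log-periodic critical scaling in a microscopic clustering process without a built-in hierarchy.

We borrow several ideas. Herds are modelled as random-graph clusters as in [11], and logarithmic time is used as in [7]. The reduction of power-law systems to replicator form and the rock-paper-scissors Lyapunov function are classical [12]. Martingale estimates for the mean cluster size go back to [13,14].

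## 2 Stochastic theory

Throughout, $K$ and $\eta$ denote positive constants that may change from line to line. "With high probability" means with probability tending to one as $N\to\infty$.

### 2.1 Birth-death model for the links

There are $M$ species, each with $N$ agents. Links join agents of the same species, and multiple links are allowed. A *cluster* is a connected component. If species $a$ has clusters of sizes $n_1,n_2,\dots$, its *susceptibility* is

$$
\chi_a^N=\frac1N\sum_i n_i^2 .
$$

This is the mean size of the cluster of a randomly chosen agent. The process is a Markov chain with two rules:

* each pair of agents of species $a$ gains a link at rate $\Lambda_a(\chi^N_1,\dots,\chi^N_M)/N$;
* each link dies at rate $\mu\ge0$.

Initially the pairs carry independent Poisson numbers of links with mean $c_a(0)/N$, where $0\le c_a(0)<1$. An agent with $j$ links gains one at a cooperative rate independent of $j$ and loses one at rate $j\mu$, as in [3].

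The functions $\Lambda_a$ are smooth and positive on $(0,\infty)^M$, and grow at most polynomially on $[1,\infty)^M$. They are homogeneous of degree $p>0$:

$$
\Lambda_a(b\chi)=b^{p}\Lambda_a(\chi)\quad\text{for all } b>0,\qquad \gamma\equiv\frac1{1+p}. \tag{2}
$$

For example, $\Lambda_a=\chi_{a+1}^2$ is a mass-action rule, in which two connected pairs of one species catalyse a link in another.

### 2.2 Rate equations and scaling flow

Section 2.4 shows that the large system follows

$$
\dot c_a=\Lambda_a(\chi)-\mu c_a,\qquad \chi_a=\frac1{1-c_a}, \tag{3}
$$

where $c_a$ is the mean number of links per agent. We first analyse these equations.

Write $\chi_a=e^{s+z_a}$ with $\sum_a z_a=0$, and note that $s\ge0$. Then $d\ln\chi_a/dt=e^{s/\gamma}R_a$, where

$$
R_a(z,s)=r_a(z)-\mu e^{-ps}(e^{z_a}-e^{-s}),\qquad r_a(z)=e^{z_a}\Lambda_a(e^{z}).
$$

Let a bar denote the average over species. Using $s$ as the clock gives

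$$
\frac{dz_a}{ds}=g_a(z,s)\equiv\frac{R_a}{\bar R}-1,\qquad \frac{dt}{ds}=\frac{e^{-s/\gamma}}{\bar R}. \tag{4}
$$

On a bounded set of $z$, once $\mu e^{-ps}$ is small, $\bar R$ is bounded away from zero and

$$
g=f(z)+O(\mu e^{-ps}),\qquad \bar R=\bar r(z)+O(\mu e^{-ps}),\qquad f_a\equiv\frac{r_a}{\bar r}-1. \tag{5}
$$

The same estimates hold for the $z$-derivatives. We call $dz/ds=f(z)$ the *scaling flow*.

Call a solution *bounded* if it exists for all $s\ge s(0)$, with $z$ bounded and $\bar R$ bounded below by a positive constant. Such a solution reaches $s=\infty$ at a finite time $t_0$, and

$$
\tau(s)=t_0-t(s)=\int_s^\infty \frac{e^{-s'/\gamma}}{\bar R}\,ds'\asymp e^{-s/\gamma}. \tag{6}
$$

Thus all the susceptibilities diverge together, with $\chi_a\asymp\tau^{-\gamma}$.

A bounded solution is *regular* if the propagator $\Phi$ of the linearized equation $d\xi/ds=D_zg(z(s),s)\,\xi$ satisfies

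$$
\|\Phi(s,s')\|\le Ke^{s-s'}\qquad(s\ge s'). \tag{7}
$$

By Gronwall's inequality, this bound survives any integrable perturbation of the coefficient matrix.

### 2.3 Onset of log-periodicity

**Lemma 1.** *Let $\Gamma$ be a closed orbit of the scaling flow with period $P$. If a bounded solution satisfies $\operatorname{dist}(z(s),\Gamma)=O(e^{-\eta s})$, then*

$$
\chi_a=\tau^{-\gamma}\big[F_a(\ln\tau+\psi)+O(\tau^{\eta})\big]. \tag{8}
$$

*The $F_a$ are smooth, positive, have period $L=P/\gamma$, and depend only on $\Gamma$ and the birth rates. If the Floquet multipliers of $\Gamma$ have modulus at most one, the solution is regular.*

*Proof.* Let $Z(v)$ parametrize $\Gamma$ by the flow, and let $\vartheta(z)$ be the parameter of the point of $\Gamma$ nearest to $z$. On $\Gamma$ we have $\nabla\vartheta\cdot f=1$. By Eq. (5), $d\vartheta/ds=1+O(e^{-\eta s})$. Hence $z(s)=Z(v)+O(e^{-\eta s})$, where $v=s+s_0$ for some constant $s_0$.

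Define

$$
U(v)=\int_0^\infty\frac{e^{-w/\gamma}\,dw}{\bar r(Z(v+w))},\qquad \ell(v)=\ln U(v)-\frac v\gamma .
$$

Then $\ell'=-1/(\bar rU)<0$ and $\ell(v+P)=\ell(v)-L$. Up to errors $O(e^{-\eta s})$, Eq. (6) gives

$$
\ln\tau-\frac{s_0}{\gamma}=\ell(v),\qquad \tau^\gamma\chi_a=U(v)^\gamma e^{Z_a(v)}.
$$

This is Eq. (8) with $F_a=(U^\gamma e^{Z_a})\circ\ell^{-1}$.

Under the condition on the multipliers, the propagator of $Df(Z(v))$ grows at most polynomially. The matrix $D_zg(z(s),s)$ differs from $Df(Z(v))$ by an integrable term, so Eq. (7) holds. ∎

#### 2.3.1 Complex exponents for power-law rates

Take $M=3$, with indices modulo 3, and

$$
\Lambda_a=\kappa_a\,\chi_a^{p_0}\chi_{a+1}^{p_1}\chi_{a+2}^{p_2},\qquad \kappa_a>0,\quad p=p_0+p_1+p_2>0,\quad p_1\ne p_2 . \tag{9}
$$

Set

$$
\Delta=\gamma\Big(\frac{p_1+p_2}{2}-1-p_0\Big),\qquad \omega=\frac{\sqrt3}{2}\,\gamma\,(p_1-p_2). \tag{10}
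$$

**Theorem 1.** *Let $0\le\Delta<1-\gamma$. Fix an initial state at which the three numbers $\chi_a\Lambda_a(\chi)$ are not all equal. For all sufficiently small $\mu\ge0$, the solution of Eq. (3) is regular and has the following form.*

*(i) If $\Delta>0$, there are $B_a>0$, $C\neq0$ and $\psi$ such that*

$$
\chi_a=B_a\tau^{-\gamma}\Big[1+C\tau^{\Delta}\cos\Big(\omega\ln\tau+\psi-\frac{2\pi a}3\Big)+O\big(\tau^{2\Delta}+\mu\tau^{1-\gamma}\big)\Big]. \tag{11}
$$

*(ii) If $\Delta=0$, Eq. (8) holds and each $F_a$ is nonconstant.*

*For $\mu=0$, the restriction $\Delta<1-\gamma$ can be dropped.*

For a system that starts without links, the hypothesis says only that the $\kappa_a$ are not all equal.

*Proof.* Let $Q$ be the circulant matrix with first row $(1+p_0,p_1,p_2)$, so that $\ln r_a=\ln\kappa_a+(Qz)_a$. Its eigenvalue on the vector $(e^{2\pi ia/3})_a$ is $-d+i\Omega$, where $d=\Delta/\gamma$ and $\Omega=\omega/\gamma\ne0$. On the plane $\sum_a z_a=0$, the matrix $Q$ is therefore invertible, and $e^{Qs}$ is $e^{-ds}$ times a rotation.

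It follows that $x_a=r_a/\sum_br_b$ maps this plane diffeomorphically onto the open simplex. Since $f_a=3x_a-1$, the flow has a single rest point $z^*$, and $z(0)\neq z^*$ by hypothesis. In the new variables the scaling flow is

$$
\frac{dx_a}{ds}=3x_a\big[(Qx)_a-x\cdot Qx\big]. \tag{12}
$$

Put

$$
H=-\ln(27x_1x_2x_3),\qquad \rho^2=\sum_a(x_a-\tfrac13)^2 .
$$

The function $H$ is nonnegative, vanishes only at $z^*$, and has compact sublevel sets. If $q$ is the row sum of $Q$, then $\sum_a(Qx)_a=q$ and $x\cdot Qx=q/3-d\rho^2$. Along the scaling flow, therefore,

$$
\frac{dH}{ds}=-9d\rho^2 . \tag{13}
$$

Along Eq. (4) there is an additional term $O(\mu e^{-ps})$, whose integral is $O(\mu)$. For small $\mu$, $H$ thus never exceeds its initial value by more than one, and the solution is bounded.

(i) Let $\delta=z-z^*$. On a sublevel set of $H$ we have $H\asymp\rho^2\asymp|\delta|^2$. Hence $|\delta|\le Ke^{-\eta s}$, uniformly for small $\mu$. Writing $r_a=r^*e^{(Q\delta)_a}$, we find

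$$
\frac{d\delta}{ds}=Q\delta+O(|\delta|^2+\mu e^{-ps}),\qquad \bar r=r^*\big(1+O(|\delta|^2)\big).
$$

Consequently $y=e^{-Qs}\delta$ satisfies

$$
\Big|\frac{dy}{ds}\Big|\le K|\delta|\,|y|+K\mu e^{(d-p)s}.
$$

Both $|\delta|$ and the last term are integrable, because $d<p$ or $\mu=0$. By Gronwall's inequality, $y$ is bounded and has a limit $y_\infty$. The same inequality run backwards gives $|y(s(0))|\le K(|y_\infty|+\mu)$. So $y_\infty\ne0$ for small $\mu$.

Inserting $|\delta|=O(e^{-ds})$ and integrating from $s$ to infinity yields

$$
\delta=e^{Qs}y_\infty+O(e^{-2ds}+\mu e^{-ps}),\qquad
\tau=\frac{\gamma}{r^*}e^{-s/\gamma}\big[1+O(e^{-2ds}+\mu e^{-ps})\big].
$$

Here $(e^{Qs}y_\infty)_a=\operatorname{Re}\big(De^{(-d+i\Omega)s+2\pi ia/3}\big)$ with $D\neq0$. Eliminating $s$ from $\chi_a=e^{s+z^*_a+\delta_a}$ gives Eq. (11). Finally, $D_zg-Q$ is integrable, so the solution is regular.

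(ii) Now $H=H_\infty+O(\mu e^{-ps})$, and $H_\infty>0$ for small $\mu$. The curve $H=H_\infty$ is invariant under the scaling flow and contains no rest point, so it is a closed orbit. Its neighbours are also closed orbits, so both multipliers equal one. Lemma 1 applies.

A cyclic permutation of the components of $\delta$ preserves the flow, the function $\bar r$ and this orbit. The functions $e^{-z_a^*}F_a$ are therefore translates of one another. They cannot all be constant, because $z$ varies along the orbit. Hence none is constant. ∎

#### 2.3.2 Universal amplitudes

In Theorem 1(ii), the shape of the oscillation depends on the initial state. An attracting orbit removes this dependence.

**Theorem 2.**

*(i) Let $M=3$, and suppose that the scaling flow has a hyperbolic attracting closed orbit. For each initial state in its basin and all sufficiently small $\mu$, the solution is regular and satisfies Eq. (8). The $F_a$ are independent of the initial state and of $\mu$. The existence of such an orbit persists under small homogeneous $C^1$ perturbations of the rates.*

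*(ii) With $S=\chi_1+\chi_2+\chi_3$, the mass-action rates*

$$
\Lambda_a=\chi_{a+1}\chi_{a+2}\big[(S^3+54\chi_1\chi_2\chi_3)\chi_a+4S^3\chi_{a+1}\big] \tag{14}
$$

*have such an orbit, with nonconstant $F_a$. Its basin contains every state except those with $\chi_1=\chi_2=\chi_3$.*

*(iii) Let $0<\gamma<1$. A smooth positive periodic function $F$ occurs as $F_1$ in (i), for some rates, if and only if $F'<\gamma F$ everywhere.*

*(iv) If $M\le2$, then $\tau^\gamma\chi_a$ converges to a constant for every bounded solution.*

*Proof.* (i) By Floquet theory, there is a transverse coordinate $I$ near the orbit with $\nabla I\cdot f=-kI+O(I^2)$ and $k>0$. In a small neighbourhood of the orbit, Eq. (5) gives

$$
\frac{d|I|}{ds}\le-\frac k2|I|+K\mu e^{-ps}.
$$

For small $\mu$, continuous dependence brings the solution into this neighbourhood. The inequality keeps it there and gives $I=O(e^{-\eta s})$, so Lemma 1 applies. The last assertion is the standard persistence of hyperbolic closed orbits.

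(ii) Put $x_a=\chi_a/S$, and define $H$ and $\rho$ from $x$ as before. Then

$$
\chi_a\Lambda_a=\chi_1\chi_2\chi_3S^4\big[(1+2e^{-H})x_a+4x_{a+1}\big].
$$

The scaling flow is again Eq. (12), where $Q$ now has first row $(1+2e^{-H},4,0)/(5+2e^{-H})$. The calculation leading to Eq. (13) is pointwise, so

$$
\frac{dH}{ds}=-9\rho^2\,\frac{1-2e^{-H}}{5+2e^{-H}} .
$$

Every orbit with $H>0$ therefore tends to the curve $H=\ln2$, and the transverse linearization there is strictly contracting. On this curve, $dx_a/ds=x_a(x_{a+1}-x_{a+2})$, which has no rest point on it. The curve is thus a hyperbolic attracting closed orbit. The $F_a$ are nonconstant by the symmetry argument of Theorem 1(ii).

(iii) For $\mu=0$, a solution on the orbit satisfies $\chi_1=\tau^{-\gamma}F_1(\ln\tau+\psi)$ exactly. Since $\dot\chi_1>0$, we must have $F_1'<\gamma F_1$.

Conversely, let $F$ satisfy this inequality and have period $2\pi/\omega$. Define $W$, $v$ and $\nu$ by

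$$
W=\ln\frac{\chi_2}{\chi_1}+i\ln\frac{\chi_3}{\chi_1}=|W|e^{i\omega v},\qquad \nu=\Big(\frac{\chi_1}{F(v)}\Big)^{1/\gamma}.
$$

On the annulus $b/2<|W|<2b$, prescribe the rates by

$$
\chi_1\Lambda_1=\nu\Big(\gamma-\frac{F'(v)}{F(v)}\Big),
$$

$$
(\chi_2\Lambda_2-\chi_1\Lambda_1)+i(\chi_3\Lambda_3-\chi_1\Lambda_1)=\nu W\Big(1-\frac{|W|^2}{b^2}-i\omega\Big).
$$

These rates satisfy Eq. (2), and they are positive if $b$ is small. With a smooth cutoff in $W$, equal to one near $|W|=b$, interpolate to $\Lambda_a=S^p$ outside the annulus.

For $\mu=0$, the left side of the second equation is $\dot W$. Hence $|W|=b$ is a hyperbolic attracting orbit. On it, $\dot v=-\nu$, and the first equation then gives $\dot\nu=\nu^2$. Thus $\nu=1/\tau$, $v=\ln\tau+\psi$ and $\chi_1=\tau^{-\gamma}F(\ln\tau+\psi)$.

(iv) For $M=1$ we have $z=0$. For $M=2$, $z$ is a bounded scalar with $dz/ds=f(z)+O(e^{-ps})$. Suppose that $\liminf z<\limsup z$. Every intermediate level is crossed in both directions at arbitrarily large $s$, so $f$ vanishes at all these levels. The crossings must then be produced by the error term. This is impossible, because that term is integrable. So $z$ converges, and Eq. (6) gives the claim. ∎

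### 2.4 Finite-time singularity

We now return to the Markov chain. A law of large numbers on compact subintervals of $[0,t_0)$ would control only a bounded number of oscillations. To go further, we need an equation of state that holds uniformly despite the feedback.

Define the random functions

$$
c_a^N(t)=c_a(0)e^{-\mu t}+\int_0^te^{-\mu(t-t')}\Lambda_a(\chi^N(t'))\,dt' . \tag{15}
$$

They satisfy $\dot c^N_a=\Lambda_a(\chi^N)-\mu c_a^N$ exactly between jumps. Let $\mathcal H(c)$, $c\ge0$, be the Erdős–Rényi process on $N$ vertices, which starts empty and in which each pair gains links at rate $1/N$. Put $u_N=N^{-1/3}\ln^3N$.

**Lemma 2.** *For each fixed $t$ and $a$, the graph of species $a$ at time $t$ equals $\mathcal H(c^N_a(t))$ for a suitably coupled copy of $\mathcal H$. Moreover, fix $T$. With high probability, for all $t\le T$ and all $a$, writing $u=1-c_a^N(t)$,*

$$
\Big|\frac1{\chi_a^N(t)}-u\Big|\le\frac{2\ln^3N}{\sqrt{Nu}}\quad\text{if }u\ge2u_N,\qquad \frac1{\chi^N_a(t)}\le4u_N\quad\text{otherwise}. \tag{16}
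$$

The proof is in the Appendix.

**Theorem 3.** *Suppose that the solution of Eq. (3) is regular, as in Theorems 1 and 2(i). Let $\theta=\min(3/2,1/\gamma)$.*

*(i) There are random times $t_0^N$, tending to $t_0$ in probability, such that with high probability*

$$
\Big|\frac{\chi_a^N(t_0^N-\tau)}{\chi_a(t_0-\tau)}-1\Big|\le K\ln^4N\,\Big(\frac{\tau^{-\gamma}}{N^{1/3}}\Big)^{\theta} \tag{17}
$$

*simultaneously for all $a$ and all $\tau$ with $(N^{-1/3}\ln^5N)^{1/\gamma}\le\tau\le t_0/2$. The right side is at most $K/\ln N$ throughout this range.*

*(ii) For fixed $0<t<t_0$, all clusters have size $O(\ln N)$ with high probability. The fraction of agents of species $a$ in clusters of size $n$ tends in probability to $(nc_a)^{n-1}e^{-nc_a}/n!$. As $t\uparrow t_0$, this tends to the critical law $n^{n-1}e^{-n}/n!\sim(2\pi)^{-1/2}n^{-3/2}$.*

*(iii) Suppose also that the $\Lambda_a$ are bounded away from zero on $[1,\infty)^M$. For every $t>t_0$, the fraction of each species in its largest cluster tends to one in probability.*

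*Proof.* (i) Define $s$ and $z^N$ by $1/(1-c_a^N)=e^{s+z_a^N}$ and $\sum_az_a^N=0$. Put

$$
e^{s_N}=\frac{N^{1/3}}{\ln^4N},\qquad \varepsilon(s)=\ln^3N\,\Big(\frac{e^s}{N^{1/3}}\Big)^{3/2},\qquad \xi=z^N-z(s).
$$

Initially $\xi=0$. For $s\le s_N$ we have $\varepsilon\le\ln^{-3}N$. Work on the event of Lemma 2 with $T=t_0+1$, and follow the process as long as

$$
s\le s_N,\qquad |\xi|^2\le\varepsilon(s),\qquad t\le T.
$$

In this range $1-c_a^N\asymp e^{-s}$, which exceeds $2u_N$. By Eq. (16), $\chi_a^N=e^{s+z_a^N}(1+O(\varepsilon))$. So $(s,z^N)$ obeys the equations of Section 2.2, with $R_a$ replaced by $R_a+O(\varepsilon)$. In particular $s$ increases. Writing $t^N(s)$ for its inverse, we obtain

$$
\frac{d\xi}{ds}=D_zg(z(s),s)\,\xi+O(\varepsilon),\qquad
\frac{dt^N}{ds}=\frac{dt}{ds}\big[1+O(\varepsilon+|\xi|)\big].
$$

By Eq. (7),

$$
|\xi(s)|\le K\int_{s(0)}^se^{s-s'}\varepsilon(s')\,ds'\le2K\varepsilon(s).
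$$

Hence $|\xi|^2=o(\varepsilon)$ and $t^N(s)-t(s)=o(1)$, uniformly. The last two restrictions are therefore never reached, and the estimates hold up to $s_N$.

Set $t_0^N=t^N(s_N)+\tau(s_N)$ on our event, and $t_0^N=t_0$ off it. Then $t_0^N\to t_0$. Use $\varepsilon(s')\le\ln^3N\,(e^{s'}N^{-1/3})^\theta$, together with $\theta\le1/\gamma$ and $s_N\le\ln N$. This gives

$$
|t_0^N-t^N(s)-\tau(s)|\le K\int_s^{s_N}e^{-s'/\gamma}\varepsilon(s')\,ds'\le K\tau(s)E(s),
$$

where $E(s)=\ln^4N\,(e^sN^{-1/3})^\theta$. Since $\theta>1$, $E(s)$ tends to zero uniformly for $s\le s_N$.

At time $t^N(s)$, then, the susceptibility is $\chi_a(t_0-\tau(s))(1+O(\varepsilon))$. The time remaining until $t_0^N$ is $\tau(s)(1+O(E))$. By Eqs. (4) and (6), $\ln\chi_a$ is a Lipschitz function of $\ln\tau$, and $e^s\asymp\tau^{-\gamma}$. This proves Eq. (17).

(ii) The estimates above give $c_a^N(t)\to c_a(t)<1$ in probability. By Lemma 2, for each small $\eta>0$ the graph lies between $\mathcal H(c_a-\eta)$ and $\mathcal H(c_a+\eta)$ with high probability. For $\mathcal H(c)$ with fixed $c<1$, both assertions are classical [15]. They transfer to our graph, because the largest cluster size and the number of agents in clusters of size at least $n$ both increase when links are added.

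(iii) By homogeneity, $\Lambda_a(\chi)\ge k_0(\min_b\chi_b)^p$ for some $k_0>0$. Given $D>\mu$, choose $u_0\in(0,1)$ with $k_0(2u_0)^{-p}\ge D$. At some fixed time before $t_0$, all $c_a^N$ exceed $1-u_0$ with high probability.

As long as they do, Eq. (16) with $T=t$ gives $\chi_a^N\ge1/(2u_0)$ for all $a$. Hence $\dot c^N_a\ge D-\mu c_a^N$. This is positive when $c_a^N\le1$, so the region is not left before time $t$. Therefore

$$
c_a^N(t)\ge D\int_0^{t-t_0}e^{-\mu t'}dt'
$$

with high probability. Here $D$ is arbitrary, and the limiting fraction of vertices in the giant cluster of $\mathcal H(c)$ tends to one as $c\to\infty$ [15]. Lemma 2 completes the proof. ∎

The extra hypothesis in (iii) holds for Eq. (9) with nonnegative exponents, for Eq. (14), and for the rates constructed in Theorem 2(iii). In any other case it can be arranged by changing the rates outside the bounded set of $z$ that the solution visits.

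## 3 Discussion

The simplest instances of the theory are the following. In each, $t_0$ separates a phase of small clusters from one in which almost all agents of each species are connected.

| Birth rate $\Lambda_a$ | $\gamma$ | Oscillation |
|---|---|---|
| $\kappa_a\chi_{a+1}^3$ | $1/4$ | damped, with $\Delta=1/8$ and $\omega=3\sqrt3/8$ |
| $\kappa_a\chi_{a+1}^2$ | $1/3$ | undamped, with shape set by the initial state |
| Eq. (14) | $1/7$ | undamped, with universal shape |

To recover Eq. (1), take the observable $G=A+B_0\chi_1^k$ with $B_0,k\ne0$. Eq. (11) gives Eq. (1) with an error $o(\tau^\beta)$, where

$$
\alpha=-k\gamma,\qquad \beta=\alpha+\Delta .
$$

Eq. (10) can be inverted:

$$
p_0=\frac{1-2\Delta}{3\gamma}-1,\qquad p_{1,2}=\frac{1+\Delta\pm\sqrt3\,\omega}{3\gamma}.
$$

Thus every triple with $\alpha\ne0$, $\beta>\alpha$ and $\omega\neq0$ is realized. If $\beta-\alpha<1$, choose $\gamma<1-\Delta$ and a small death rate. Otherwise take $\mu=0$. The relation $\omega=2\pi\beta$ of [3] is therefore not forced by birth-death clustering. The exponents do not depend on the $\kappa_a$, on $\mu$ or on the initial state.

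The case $\beta=\alpha$ follows from Theorem 2(iii) with $F(v)=[1+(C/B)\cos\omega v]^{1/k}$. The condition $F'<\gamma F$ becomes

$$
|C|\sqrt{\alpha^2+\omega^2}<|\alpha B|,
$$

which says exactly that the right side of Eq. (1) has a nonvanishing derivative. The remaining case $\beta<\alpha$, with $C\omega\neq0$, cannot describe a monotone quantity as $\tau\to0$. So for $\alpha\neq0$ the theory covers all exponents that a monotone observable can have. Likewise, a crash hazard proportional to $\chi_1$, in the spirit of [2], has a time integral of the form (1) with $\alpha=1-\gamma\in(0,1)$.

Entropy enters in a different way from that suggested in [3]. The quantity $H/3$ is the relative entropy of the uniform distribution with respect to the shares $x_a$, and Eq. (13) shows that its loss measures the damping. The oscillation itself comes from the non-reciprocal coupling $p_1\ne p_2$.

In the undamped cases, Theorem 3 shows that one realization displays $(1+o(1))\ln N/(3\gamma L)$ periods within the range of Eq. (17). This range reaches the natural limit up to logarithms. Even without feedback, the susceptibility of a random graph has relative fluctuations of order $(\chi^3/N)^{1/2}$, and it ceases to be concentrated at $\chi\asymp N^{1/3}$ [14]. For $\gamma\le2/3$, Eq. (17) matches this fluctuation size up to logarithms.

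The model is of mean-field type, and the theorems concern small death rates. Large frequencies in Eq. (9) require a negative exponent, so that one species inhibits another. We have fitted no data, and we do not claim that any particular market or fault follows these rates.

## Appendix: The equation of state

We prove Lemma 2 in three steps. Step 1 is a uniform version of a known estimate [13,14]. Steps 2 and 3 deal with deaths and feedback.

**Step 1: the process $\mathcal H$.** Put $u=1-c$, and let $Y(c)$ be the reciprocal susceptibility of $\mathcal H(c)$. We claim that, outside an event of probability $O(e^{-\eta\ln^2N})$,

$$
|Y-u|\le\frac{\ln^3N}{\sqrt{Nu}}\qquad\text{for all }u\in[u_N,1]. \tag{A1}
$$

The cluster size of a given vertex is dominated by the total size of a branching process with Poisson$(1-u)$ offspring. It therefore exceeds an integer $k$ with probability at most

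$$
\mathbb P\big(\mathrm{Poisson}(k(1-u))\ge k\big)\le e^{-ku^2/2}.
$$

Let $\hat n(u)=u^{-2}\ln^2N$. Apply this bound to every vertex at each level $u_j=2^ju_N\le1$, with $k=\lfloor\hat n(u_j)/4\rfloor$. By monotonicity, outside an event of the stated probability, no cluster exceeds $\hat n(u)$ for any $u\in[u_N,1]$.

Stop the process when a cluster exceeds $\hat n(u)$, when $Y\geq2u$, or when $u=u_N$. Two clusters of sizes $n,n'$ merge at rate $nn'/N$. The merger raises $1/Y$ by $h=2nn'/N$, and so lowers $Y$ by $hY^2/(1+hY)$. Before stopping, $h\le2\hat n^2/N$ and

$$
\sum_{\text{pairs}}\frac{nn'}N\,h=\frac1{Y^2}-\frac1{N^2}\sum_in_i^4,\qquad \frac1{N^2}\sum_in_i^4\le\frac{\hat n^2}{NY}.
$$

The drift of $Y$ thus lies between $-1$ and $-1+3\hat n^2Y/N$, and $3\hat n^2Y/N\le6\ln^4N/(Nu^3)$. The jumps of $Y$ have size at most $8\ln^4N/(Nu^2)$. Since all jumps are downward and the drift is at least $-1$, the same quantity bounds the rate of predictable quadratic variation.

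Up to the stopping time we therefore have

$$
0\le Y-u-\mathcal M\le\frac{3\ln^4N}{Nu^2},
$$

where $\mathcal M$ is a martingale starting at zero. Down to level $u_j$, its jumps are bounded by $J=8\ln^4N/(Nu_j^2)$, and its predictable quadratic variation by $V=8\ln^4N/(Nu_j)$. Freedman's inequality in continuous time [16] states that

$$
\mathbb P(\sup|\mathcal M|\ge m)\le2\exp\Big(-\frac{m^2}{2(V+Jm)}\Big).
$$

For $m=\frac14\ln^3N\,(Nu_j)^{-1/2}$, the right side is $O(e^{-\eta\ln^2N})$.

Sum over the $O(\ln N)$ levels. The drift error is $o(\ln^3N/\sqrt{Nu})$, because $Nu^3\ge\ln^9N$. This gives (A1) up to and including the stopping time. The right side of (A1) is $o(u)$, so the stop cannot be caused by $Y\ge2u$. The claim follows.

**Step 2: one observation time.** Give each link its exponential lifetime when it is born, or at time zero for the initial links, and include these lifetimes in the filtration. Fix $t$ and $a$, and retain only the links of species $a$ that will be alive at time $t$.

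At a time $t'\le t$, retained links arrive on each pair with the same predictable intensity

$$
N^{-1}e^{-\mu(t-t')}\Lambda_a(\chi^N(t'-)).
$$

Continue these arrival processes after $t$ by independent Poisson processes. We use Meyer's theorem [17]: counting processes with no common jumps and with continuous, unbounded compensators become independent unit Poisson processes when each is timed by its compensator. We apply it conditionally on the initial data.

The retained initial links have independent Poisson counts with mean $c_a(0)e^{-\mu t}/N$. Give them independent uniform arrival times in $[0,c_a(0)e^{-\mu t}]$. Then append the time-changed arrivals, with the clock scaled so that each pair has rate $1/N$. The result is a copy of $\mathcal H$. By Eq. (15), the actual graph at time $t$ is $\mathcal H(c_a^N(t))$.

The value $c^N_a(t)$ depends on this copy of $\mathcal H$. This causes no difficulty, because (A1) holds for all values of $u$ at once.

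**Step 3: all times.** Since $1\le\chi_a^N\le N$, the birth rates are bounded by a power of $N$. With high probability, so is the number of links ever present before time $T$. On that event, the total jump rate and all $|\dot c_a^N|$ are at most $N^{K}$, for a constant $K$ which we now fix.

Divide $[0,T]$ into cells of length of order $N^{-2K-1}$. With high probability, no cell contains two jumps. By Steps 1 and 2, with high probability (A1) holds for the copies of $\mathcal H$ attached to all grid points and species, since there are only polynomially many.

The state at any time then equals the state at one end of its cell. Within a cell, $c_a^N$ changes by $O(1/N)$. This gives the first bound in Eq. (16). The second follows from (A1) at $u=3u_N$ and the monotonicity of $Y$. ∎
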